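\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}

\begin{document}
\title{A short proof of Pan's theorem on sums of Ap\'ery polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $m,n,\alpha$ be positive integers and let $\epsilon=\pm1$. We give a short proof of Pan's congruence
$$
\sum_{k=0}^{n-1}\epsilon^k(2k+1)\bigg(\sum_{j=0}^k\binom kj^{\alpha}\binom{k+j}j^{\alpha}x^j\bigg)^m\equiv0\pmod n,
$$
using only the binomial theorem and the product rule for derivatives.
\end{abstract}
\maketitle

\section{Introduction}
For integers $j,k\geq0$ and $\alpha\geq1$, put
$$
B_j(k)=\binom kj\binom{k+j}j,\qquad A_k^{(\alpha)}(x)=\sum_{j=0}^kB_j(k)^\alpha x^j.
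$$
The values $A_k^{(2)}(1)$ are the numbers used by Ap\'ery \cite{Apery} to show that $\zeta(3)$ is irrational. Sun studied the Ap\'ery polynomials $A_k^{(2)}(x)$ in \cite{SunA} and the Delannoy polynomials $A_k^{(1)}(x)$ in \cite{SunT}. In both cases he found that $n$ divides $\sum_{k=0}^{n-1}(2k+1)A_k^{(\alpha)}(x)$, and he conjectured the same for all powers of these polynomials. Guo and Zeng \cite{GuoZeng} treated first powers for every $\alpha$, with or without alternating signs. The general case is due to Pan \cite{Pan}.

\begin{Thm}[Pan]\label{main}
Let $m,n,\alpha$ be positive integers and let $\epsilon\in\{1,-1\}$. Then, in $\Z[x]$,
\begin{equation}\label{pan}
\sum_{k=0}^{n-1}\epsilon^k(2k+1)A_k^{(\alpha)}(x)^m\equiv0\pmod n.
\end{equation}
\end{Thm}

Pan's proof passes to a $q$-analogue, one for each sign, and applies the $q$-Lucas congruence modulo cyclotomic polynomials. The simplest earlier proof that we know is that of Chen and Guo \cite{ChenGuo}, who also obtained a more general result. For Theorem \ref{main}, their argument needs three identities. The first is the linearization formula
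$$
B_i(k)B_j(k)=\sum_{l=0}^i\binom{i+j}i\binom j{i-l}\binom{j+l}lB_{j+l}(k),
$$
which is derived from the Pfaff--Saalsch\"utz summation, as in \cite{GuoZeng}. Repeated use of it reduces \eqref{pan} to the other two,
\begin{align*}
\sum_{k=0}^{n-1}(2k+1)B_j(k)&=n\binom n{j+1}\binom{n+j}j,\\
\sum_{k=0}^{n-1}(-1)^k(2k+1)B_j(k)&=(-1)^{n-1}n\binom{n-1}j\binom{n+j}j.
\end{align*}

The self-contained proof in the next section uses none of these identities, and products are never linearized. The point is that any product $B_{j_1}(k)\cdots B_{j_r}(k)$ is already a single coefficient of $(PQ)^k$, where $P$ and $Q$ are linear polynomials of determinant $\pm1$ that do not depend on $k$. Differentiating $P^{k+1}Q^k$ then makes the sum telescope. The two signs correspond to the two orders of $P$ and $Q$.

\section{Proof of \eqref{pan}}
For $0\leq k\leq n-1$ we have
$$
A_k^{(\alpha)}(x)^m=\sum_{0\leq j_1,\ldots,j_m\leq n-1}B_{j_1}(k)^\alpha\cdots B_{j_m}(k)^\alpha\,x^{j_1+\cdots+j_m}.
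$$
So \eqref{pan} follows from the case $r=\alpha m$ of the next statement, which is also implicit in \cite{ChenGuo}.

\begin{Thm}\label{product}
For all integers $n,r\geq1$ and $j_1,\ldots,j_r\geq0$, and for $\epsilon=\pm1$,
$$
\sum_{k=0}^{n-1}\epsilon^k(2k+1)B_{j_1}(k)\cdots B_{j_r}(k)\equiv0\pmod n.
$$
\end{Thm}

Let $R=\Z[t_1,t_2,\ldots]$. We work in $R[z]$, and a prime denotes $d/dz$. As usual, $[y^j]f$ is the coefficient of $y^j$ in $f$, regarded as a polynomial in the remaining variables. Define
$$
F_0=1,\qquad F_1=z,\qquad F_{i+1}=t_iF_i+F_{i-1}\quad(i\geq1).
$$
For $i\geq1$, the polynomial $F_i$ involves only $z,t_1,\ldots,t_{i-1}$, and it has degree exactly one in $z$, since no cancellation occurs. Moreover,
\begin{equation}\label{det}
F_iF_{i+1}'-F_i'F_{i+1}=(-1)^i,
\end{equation}
because the left side is $1$ for $i=0$ and, by the recurrence, changes sign at each step.

\begin{Lem}\label{coefficient}
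For every $k\geq0$, the coefficient of $z^k(t_1t_2)^{j_1}\cdots(t_{2r-1}t_{2r})^{j_r}$ in $(F_{2r}F_{2r+1})^k$ is $B_{j_1}(k)\cdots B_{j_r}(k)$.
\end{Lem}
\begin{proof}
Let $i\geq2$ and $0\leq j\leq k$. The binomial theorem gives
\begin{align*}
[t_i^j]\;F_i^k(t_iF_i+F_{i-1})^k&=\binom kjF_{i-1}^{k-j}F_i^{k+j},\\
[t_{i-1}^j]\;F_{i-1}^{k-j}(t_{i-1}F_{i-1}+F_{i-2})^{k+j}&=\binom{k+j}jF_{i-2}^kF_{i-1}^k.
\end{align*}
Together these say that
$$
[t_{i-1}^j][t_i^j]\,(F_iF_{i+1})^k=B_j(k)\,(F_{i-2}F_{i-1})^k.
$$
This also holds for $j>k$, when both sides vanish. Apply it successively with $(i,j)=(2r,j_r),\ldots,(2,j_1)$, ending at $(F_0F_1)^k=z^k$.
\end{proof}

\begin{Lem}\label{telescope}
Let $P,Q\in R[z]$ have degree one in $z$, and suppose that $PQ'-P'Q=\epsilon\in\{1,-1\}$. Then, for every $n\geq1$,
$$
S:=\sum_{k=0}^{n-1}\epsilon^k(2k+1)\,[z^k](PQ)^k\in nR.
$$
\end{Lem}
\begin{proof}
Write $P=az+b$, so that $PQ'=aQ+\epsilon$. By the product rule,
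$$
(P^{k+1}Q^k)'=(2k+1)\,a\,(PQ)^k+\epsilon kP^kQ^{k-1},
$$
the last term being absent when $k=0$. Put $u_0=0$ and $u_k=k\,[z^k]P^kQ^{k-1}$ for $k\geq1$. Taking the coefficient of $z^k$, we get
$$
(2k+1)\,a\,[z^k](PQ)^k=u_{k+1}-\epsilon u_k.
$$
After multiplication by $\epsilon^k$ the right side telescopes, and so
$$
aS=\epsilon^{n-1}u_n=\epsilon^{n-1}n\,[z^n]P^nQ^{n-1}.
$$
Since $Q^{n-1}$ has degree $n-1$, we have
$$
[z^n]P^nQ^{n-1}\equiv b^n\,[z^n]Q^{n-1}=0\pmod a.
$$
Thus $aS\in anR$, and we may cancel $a\neq0$ in the integral domain $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{product}]
By \eqref{det}, Lemma \ref{telescope} applies to $(P,Q)=(F_{2r},F_{2r+1})$ if $\epsilon=1$, and to $(P,Q)=(F_{2r+1},F_{2r})$ if $\epsilon=-1$. Hence $n$ divides every coefficient of $S$. By Lemma \ref{coefficient}, the coefficient of $(t_1t_2)^{j_1}\cdots(t_{2r-1}t_{2r})^{j_r}$ in $S$ is the sum in the theorem.
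\end{proof}

This proves \eqref{pan} for both signs.

\begin{Rem}
The ingredients have classical sources. The $F_i$ are Euler's continuants, and \eqref{det} is their determinant identity \cite[\S6.7]{GKP}. Summing binomial coefficients by writing them as coefficients of powers is a standard technique \cite{Egorychev}. The expression $[z^k](az+b)^k(cz+d)^k$ is the central matrix entry of the $(2k+1)$-dimensional representation of $SL_2$, and is well known to be a Legendre polynomial \cite[Chapter III]{Vilenkin}. This suggested Lemma \ref{coefficient}, in which that entry is evaluated at a product of elementary matrices. The conclusion of Lemma \ref{telescope} is a form of the known case $m=\alpha=1$ of \eqref{pan}; compare \cite[(1.15)]{SunT}. The step that we have not found in earlier work is the use of continuants to read off the whole theorem from this one case.
\end{Rem}

\end{document}
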